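\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{dfn}{Definition}[section]
\newtheorem{thm}[dfn]{Theorem}
\newtheorem{lmma}[dfn]{Lemma}
\newtheorem{ppsn}[dfn]{Proposition}
\newtheorem{crlre}[dfn]{Corollary}
\newtheorem{rmrk}[dfn]{Remark}
\numberwithin{equation}{section}
\newcommand{\A}{\mathcal{A}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\IC}{\mathbb{C}}
\newcommand{\IR}{\mathbb{R}}
\newcommand{\ta}{\otimes_{\A}}
\newcommand{\Ker}{\operatorname{Ker}}
\newcommand{\Ran}{\operatorname{Ran}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pf}{\noindent{\bf Proof:} }
\newcommand{\epf}{\hfill$\Box$\medskip}

\begin{document}
\begin{center}
{\Large\bf Levi-Civita connections for pinched metrics on tame spectral triples}
\end{center}
\begin{center}
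Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
On a tame spectral triple, a unique Levi-Civita connection is known to exist when the metric is bilinear or, more generally, has commuting coefficients. We treat right-linear metrics with noncommuting coefficients, over an algebra which is inverse closed in its $C^*$-closure. We prove existence and uniqueness for every positive metric which is pinched, by a factor less than $3$, against a conformal multiple of a bilinear metric. We also find the best pinching constant of each such triple. It is $3$, $2+\sqrt5$ or $\infty$, and above it there is always a metric with no Levi-Civita connection. In particular, if the one-forms have rank at least two everywhere, then all metrics admit a Levi-Civita connection if and only if the algebra is commutative. The constant is $2+\sqrt5$ for the noncommutative $2$-torus, and $3$ for the fuzzy $3$-sphere and the quantum Heisenberg manifolds.
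\end{abstract}

\section{Introduction}

A theory of curvature built on connections needs a Levi-Civita connection for as many metrics as possible. Bhowmick, Goswami and Mukhopadhyay \cite{BGM} studied this problem on the one-forms $\E$ of a spectral triple $(\A,\HH,D)$. For them, a pseudo-Riemannian metric is a symmetric, nondegenerate, right $\A$-linear map $g:\E\ta\E\to\A$. Their main theorem gives a unique torsion-less connection compatible with $g$, provided that the triple is \emph{tame} and $g$ is also left $\A$-linear. A second proof is in \cite{BGL}.

Bilinearity is a severe restriction. It forces the \emph{coefficients} of $g$, i.e.\ its values on pairs of central one-forms, to be central. If $\A$ has trivial center, only constant metrics remain. The introduction of \cite{BGM} announces an extension to all right-linear metrics, under a further assumption on the triple. The extensions that were eventually published cover conformal deformations of bilinear metrics \cite{BGJ2} and the \emph{strongly $\sigma$-compatible} metrics, which are those whose coefficients commute with each other \cite[Proposition 4.2 and Theorem 4.4]{BGJ}. To our knowledge, the latter is the best result available for this problem.

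The aim of this article is to go beyond commuting coefficients and to find how far one can go. We add one hypothesis, namely that $\A$ is inverse closed in its $C^*$-closure. Call a metric $g$ \emph{$\kappa$-pinched} if
\[ hg_0\le g\le\kappa\,hg_0 \]
for some positive bilinear metric $g_0$ and some positive invertible $h\in\A$. Let $\nu$ be the largest rank of $\E$ at an irreducible representation of dimension greater than one (see Section \ref{sec:pinched}), and put
\begin{equation}\label{kstar}
\kappa_*=\begin{cases}\infty&\text{if }\nu\le1,\\ 2+\sqrt5&\text{if }\nu=2,\\ 3&\text{if }\nu\ge3.\end{cases}
\end{equation}
Our main result, Theorem \ref{main}, says that $\kappa_*$ is the exact threshold on every such triple. For $\kappa<\kappa_*$, each $\kappa$-pinched metric has a unique Levi-Civita connection. For $\kappa>\kappa_*$, some $\kappa$-pinched metric has none. If $\A$ has a smooth functional calculus, then existence or uniqueness fails at a finite threshold itself. Consequently, the extension to all right-linear metrics is true precisely when $\nu\le1$.

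The positive part follows from Theorem \ref{local}, which applies in any signature and contains the theorems of \cite{BGM} and \cite{BGJ} for inverse closed algebras. Unlike these theorems, it covers a norm neighbourhood of every bilinear metric.

Let us indicate what we take from earlier work. The reduction to a linear map $\Phi_g$ is from \cite{BGM}, and its coordinate form for free modules appears in \cite{BJM}. For quantum groups, Aschieri and Weber \cite{AW} reduce the problem for non-central metrics to the invertibility of a matrix, and show that their criterion is conformally invariant. Spectral invariance, frames and the relative position of the two symmetrizers on three-tensors are basic tools of Mesland and Rennie \cite{MR}. The Hermitian metrics of \cite{MR,FMR} have central values on central forms, so on a tame triple they correspond to the bilinear case. Our counterexamples do not conflict with the results on vector fields in \cite{Ros,AH}, which concern different equations. Note in this connection that the inverse of a symmetric matrix with noncommuting entries need not be symmetric.

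The plan is as follows. Section \ref{sec:prelim} recalls the definitions and writes the Levi-Civita equation in a central frame. Section \ref{sec:pinched} introduces pinched metrics. The main theorem is stated and proved in Section \ref{sec:main}, and Section \ref{sec:ex} applies it to the examples of \cite{BGM}.

Throughout, $\A$ is a unital $*$-algebra of operators, $A$ is its norm closure and $\Z$ is the center of $\A$. We write $\Z(\E)$ for the set of one-forms commuting with $\A$. Representations are unital $*$-representations. A matrix with entries in an algebra is \emph{symmetric} if $g_{ij}=g_{ji}$, and a superscript $T$ denotes the transpose, with no adjoint taken on the entries.

\section{Preliminaries}\label{sec:prelim}

\subsection{Tame spectral triples and Levi-Civita connections}

Let $da=\sqrt{-1}\,[D,a]$. The bimodule $\E=\Omega^1_D(\A)\subseteq\mathcal B(\HH)$ is spanned by the elements $(da)b$ and is closed under adjoints. The product $\wedge:\E\ta\E\to\Omega^2_D(\A)$ is a bimodule map, and $d$ obeys the graded Leibniz rule.

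\begin{dfn}[\cite{BGM}, Definition 4.2]
The triple is tame if
\begin{enumerate}
\item[i.] $\E$ is a finitely generated projective right module;
\item[ii.] multiplication $\Z(\E)\otimes_\Z\A\to\E$ is bijective;
\item[iii.] there is a right-linear idempotent $P_{\rm sym}$ on $\E\ta\E$ with range $\Ker\wedge$ such that $\sigma=2P_{\rm sym}-1$ satisfies $\sigma(\omega\ta\eta)=\eta\ta\omega$ for $\omega,\eta\in\Z(\E)$.
\end{enumerate}
\end{dfn}

In this case $\sigma$ is a bimodule map, and the formula in iii.\ holds as soon as one of $\omega,\eta$ is central. A \emph{pseudo-Riemannian metric}, or simply a metric, is a right-linear map $g:\E\ta\E\to\A$ such that $g\sigma=g$ and $e\mapsto g(e\ta\cdot)$ is a bijection from $\E$ onto ${\rm Hom}_\A(\E,\A)$.

A connection is a linear map $\nabla:\E\to\E\ta\E$ with $\nabla(ea)=\nabla(e)a+e\ta da$. It is torsion-less if $\wedge\nabla=-d$. Torsion-less connections exist \cite[Theorem 2.13]{BGM}, and they form an affine space over ${\rm Hom}_\A(\E,\Ker\wedge)$. We say that $\nabla$ is \emph{compatible} with $g$ if
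\begin{equation}\label{defect}
R_\nabla(\omega,\eta):=(g\ta{\rm id})\sigma_{23}\big(\nabla\omega\ta\eta+\nabla\eta\ta\omega\big)-d\big(g(\omega\ta\eta)\big)
\end{equation}
vanishes for all $\omega,\eta\in\Z(\E)$. This is the condition $\Pi_g(\nabla)=dg$ of \cite{BGM,BGJ}, because $\Pi_g(\nabla)-dg$ is the right-linear extension of $R_\nabla$ \cite[Proposition 4.8 and Remark 4.15]{BGM}. A \emph{Levi-Civita connection} is a torsion-less compatible connection.

\medskip
\noindent{\bf Standing assumption.} The triple is tame, and $\A$ is \emph{inverse closed}: an element of $\A$ which is invertible in $A$ has its inverse in $\A$.
\medskip

Then $M_k(\A)$ is inverse closed in $M_k(A)$. Indeed, matrices over $\A$ close to $1$ are inverted by Gaussian elimination, and the general case follows by density. We call $\A$ \emph{smooth} if $f(a)\in\A$ whenever $a=a^*\in\A$ and $f\in C^\infty(\IR)$. This stronger property is assumed only where stated.

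\subsection{Central frames}

\begin{lmma}\label{frame}
There are self-adjoint $\omega_1,\dots,\omega_m\in\Z(\E)$ and a projection $p\in M_m(\Z)$ with $p_{ij}=p_{ji}=p_{ij}^*$ such that the map $(a_i)\mapsto\sum_i\omega_ia_i$ vanishes on $(1-p)\A^m$ and is a bimodule isomorphism from $p\A^m$ onto $\E$.
\end{lmma}

\pf The module $\E$ is finitely generated, it is generated by $\Z(\E)$, and $\Z(\E)$ is closed under adjoints. So it has finitely many self-adjoint central generators $\omega_i$. The kernel $N$ of $\A^m\to\E$ is a sub-bimodule, and by projectivity $N=e\A^m$ for an idempotent $e$. By Kaplansky's formula,
\[ q=ee^*\big(1+(e-e^*)^*(e-e^*)\big)^{-1}\in M_m(\A) \]
is a projection with range $N$. For $a\in\A$, the inclusion $aN\subseteq N$ gives $aq=qaq$. Applying this to $a^*$ and taking adjoints gives $qa=qaq$. Hence $q\in M_m(\Z)$.

Since $(\sum\omega_ia_i)^*=\sum\omega_ia_i^*$, the module $N$ is stable under the entrywise adjoint. Thus $(q_{ij}^*)_{ij}$ is also a projection with range $N$, and so it equals $q$. Take $p=1-q$. \epf

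We fix such a frame. It identifies the $k$-th tensor power of $\E$ with $p^{\otimes k}\A^{m^k}$. Central tensors are those with central coordinates, and $\sigma$ exchanges two indices. We write $da=\sum_k\omega_k\partial_ka$ with $(\partial_ka)_k\in p\A^m$. Each $\partial_k$ is a derivation, and the vectors $(\partial_ka)_k$ generate the right module $p\A^m$.

A right-linear map $g$ with $g\sigma=g$ is the same thing as a symmetric matrix
\[ G=(g_{ij})\in pM_m(\A)p,\qquad g_{ij}=g(\omega_i\ta\omega_j). \]
Identify ${\rm Hom}_\A(\E,\A)$ with $p\A^m$ by evaluation on the $\omega_j$. Then $e\mapsto g(e\ta\cdot)$ is multiplication by $G$. Thus $g$ is a metric exactly when $G$ is invertible in $pM_m(\A)p$. It is bilinear exactly when all $g_{ij}$ are central. For invertible $a\in\A$, we denote by $a^*ga$ the metric with matrix $(a^*g_{ij}a)$.

\subsection{The Levi-Civita equation in a frame}

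On arrays $x=(x_{ijk})\in p^{\otimes3}\A^{m^3}$, let $\sigma_{12}$, $\sigma_{23}$ be the exchanges of indices and let $G_1,G_2$ denote $G$ acting on the first and second index. Put
\[ P_{12}=\tfrac12(1+\sigma_{12})p^{\otimes3},\qquad P_{23}=\tfrac12(1+\sigma_{23})p^{\otimes3}. \]
These are projections in $M_{m^3}(\Z)$. The map $\Phi_g$ of \cite{BGM} becomes
\begin{equation}\label{Phi}
\Phi_G=2P_{12}G_2:\Ran P_{23}\to\Ran P_{12},\qquad(\Phi_Gx)_{ilk}=\sum_j\big(g_{lj}x_{ijk}+g_{ij}x_{ljk}\big).
\end{equation}
The Christoffel symbols of a connection are defined by $\nabla\omega_i=\sum_{j,k}\omega_j\ta\omega_k\Gamma_{ijk}$, with $(\Gamma_{ijk})_{jk}\in p^{\otimes2}\A^{m^2}$ for each $i$.

\begin{lmma}\label{eqn}
\begin{enumerate}
\item[i.] A connection is compatible with $g$ if and only if
\begin{equation}\label{LC}
\sum_j\big(g_{lj}\Gamma_{ijk}+g_{ij}\Gamma_{ljk}\big)=\partial_kg_{il}\quad\text{for all }i,l,k.
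\end{equation}
\item[ii.] The Levi-Civita connections of $g$ form either the empty set or an affine space over $\Ker\Phi_G$. If $\Phi_G$ is bijective, there is exactly one.
\item[iii.] The elements $c_{ijk}=\Gamma_{ijk}-\Gamma_{ikj}$ are central and are the same for all torsion-less connections.
\end{enumerate}
\end{lmma}

\pf The map $R_\nabla$ is symmetric. It is also $\Z$-bilinear: when $\omega$ is replaced by $\omega z$ with $z\in\Z$, both terms in \eqref{defect} produce the same extra term $g(\omega\ta\eta)dz$. We have $R_\nabla(\omega_i,\omega_l)=\sum_k\omega_kr_{ilk}$, where $r_{ilk}$ is the difference of the two sides of \eqref{LC}. Since the $\omega_i$ generate $\Z(\E)$ over $\Z$, i.\ follows.

As $\omega_i=\sum_j\omega_jp_{ji}$, bilinearity and symmetry also give $r\in\Ran P_{12}$. The elements $L$ of ${\rm Hom}_\A(\E,\Ker\wedge)$ correspond to the arrays $x\in\Ran P_{23}$ through $L\omega_i=\sum\omega_j\ta\omega_kx_{ijk}$. Replacing $\nabla$ by $\nabla+L$ replaces $r$ by $r+\Phi_Gx$. This proves ii.

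For central $\omega$, differentiating $a\omega=\omega a$ gives
\[ (d\omega)a-a\,d\omega=\wedge(1+\sigma)(\omega\ta da)=0. \]
On $\Ran(1-P_{\rm sym})$, the bimodule map $\wedge$ is injective. If $\nabla$ is torsion-less, $\wedge$ sends $(1-P_{\rm sym})\nabla\omega_i$ to the central form $-d\omega_i$. So this tensor is central and independent of $\nabla$, which is iii. \epf

\section{Pinched metrics on a tame spectral triple}\label{sec:pinched}

\begin{dfn}
For symmetric right-linear maps $g,g':\E\ta\E\to\A$, write $g\le g'$ if the matrix $\big((g'-g)(\eta_s^*\ta\eta_t)\big)_{s,t}$ is positive for every finite family $(\eta_s)$ in $\Z(\E)$. A metric $g$ is positive if $g\ge0$. It is $\kappa$-pinched, for a real number $\kappa\geq 1$, if $hg_0\le g\le\kappa hg_0$ for some positive bilinear metric $g_0$ and some positive invertible $h\in\A$.
\end{dfn}

In the frame, $g\le g'$ means $G\le G'$. A positive symmetric matrix has self-adjoint entries. The matrix $p$ defines a positive bilinear metric, so every positive metric is $\kappa$-pinched for some $\kappa$. If $g$ is $\kappa$-pinched, then so is $a^*ga$, with $h$ replaced by $a^*ha$.

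\begin{rmrk}
For bilinear metrics, positivity agrees with the Riemannian condition of \cite[Definition 3.1]{BGM}, which is tested on all one-forms. That condition itself forces bilinearity. Indeed, for self-adjoint central $\omega$ it makes $g(\omega\ta\omega)a^*a$ self-adjoint for every $a$, so that $g(\omega\ta\omega)$ is central. This is why we test on central forms only.
\end{rmrk}

Let $B\subseteq A$ be a $C^*$-subalgebra containing $\Z$ and the coefficients of $g$. Let $\pi$ be a representation of $B$ on $\HH_\pi$ in which $\Z$ acts by a character $\chi$. Every irreducible representation is of this kind. We put
\[ V_\pi=\Z(\E)\otimes_\chi\IC\cong\chi(p)\IC^m,\qquad n(\pi)=\dim V_\pi, \]
and call $n(\pi)$ the \emph{rank of $\E$ at $\pi$}. The matrix $\chi(p)$ is real, so $V_\pi$ has real orthonormal bases. The metric induces a symmetric bilinear map
\[ g_\pi:V_\pi\times V_\pi\to\mathcal B(\HH_\pi),\qquad g_\pi(u,v)=\sum_{i,j}u_i\,\pi(g_{ij})\,v_j, \]
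whose matrix in any basis is invertible.

\begin{dfn}
Let $\nu$ be the maximum of $n(\pi)$ over the irreducible representations $\pi$ of $A$ with $\dim\HH_\pi\ge2$, and let $\nu=0$ if $A$ is commutative. The threshold $\kappa_*$ of the triple is given by \eqref{kstar}.
\end{dfn}

For example, if $\A$ is noncommutative and $\E$ has a central basis with $n$ elements, then $\nu=n$.

\section{Levi-Civita connections for pinched metrics}\label{sec:main}

This section is devoted to the following theorem.

\begin{thm}\label{main}
Let $(\A,\HH,D)$ be a tame spectral triple with $\A$ inverse closed.
\begin{enumerate}
\item[i.] If $\kappa<\kappa_*$, every $\kappa$-pinched metric has a unique Levi-Civita connection. If $\nu\le1$, so does every pseudo-Riemannian metric.
\item[ii.] If $\kappa>\kappa_*$, there is a $\kappa$-pinched metric with no Levi-Civita connection.
\item[iii.] If $\A$ is smooth and $\kappa_*<\infty$, there is a $\kappa_*$-pinched metric whose set of Levi-Civita connections is empty or infinite.
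\end{enumerate}
\end{thm}

\begin{crlre}
The following are equivalent: every pseudo-Riemannian metric has a unique Levi-Civita connection; every positive metric has at least one; $\nu\le1$. If $n(\pi)\ge2$ for all irreducible $\pi$, they hold if and only if $\A$ is commutative.
\end{crlre}

The corollary is immediate from parts i.\ and ii. We first study $\Phi_G$ in a single representation, and then prove the three parts in turn.

\subsection{The operator $\Phi_G$ on a Hilbert space}

Here $\K$ is a Hilbert space and $G$ is a symmetric $n\times n$ matrix over $\mathcal B(\K)$. We define $\Phi_G$ by \eqref{Phi}, with $p=1$ and $x\in(\IC^n)^{\otimes3}\otimes\K$. We also need the trace
\[ \tau_G(x)_i=\sum_{j,k}g_{jk}x_{ijk}. \]
A vector $x\in\Ker\Phi_G$ with $\tau_G(x)\ne0$ will be called an \emph{obstructing vector}.

\begin{lmma}\label{cov}
Let $U\in GL_n(\IC)$, let $a,b\in\mathcal B(\K)$ be invertible and let $G'=aU^TGUb$, where $a,b$ act entrywise. Then $\Phi_{G'}$ is bijective, or is injective, or has an obstructing vector, if and only if $\Phi_G$ has the same property.
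\end{lmma}

\pf For $x'=(U^T\otimes U^{-1}\otimes U^{-1})b^{-1}x$, we have $\Phi_{G'}x'=a(U^T\otimes U^T\otimes U^{-1})\Phi_Gx$ and $\tau_{G'}(x')=aU^T\tau_G(x)$. \epf

\begin{lmma}\label{half}
The operator $\Phi_G$ is bijective if $\|G-1\|<\frac12$. It is also bijective if $G$ is invertible and its entries commute.
\end{lmma}

\pf Let $\Sigma$ be the total symmetrizer on three indices. In the group algebra of $S_3$,
\[ P_{23}P_{12}P_{23}=\tfrac14P_{23}+\tfrac34\Sigma,\qquad P_{12}P_{23}P_{12}=\tfrac14P_{12}+\tfrac34\Sigma. \]
So $\Phi_1=2P_{12}|_{\Ran P_{23}}$ and its adjoint are both bounded below by $1$. Hence $\Phi_1$ is bijective and $\|\Phi_1^{-1}\|\le1$. Since $\|\Phi_G-\Phi_1\|\le2\|G-1\|$, the Neumann series gives the first claim.

If the entries commute, then $G_1G_2=G_2G_1$ commutes with $P_{12}$. As $G_1$ always commutes with $P_{23}$, the identity $\Phi_GG_1=G_1G_2\Phi_1$ gives the second claim. \epf

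In rank two there is an exact criterion. Put $r_0=(\sqrt5-1)/2$, so that $1-r_0^2=r_0$ and $(1+r_0)/(1-r_0)=2+\sqrt5$. For an operator $w$ with $\|w\|<1$, let $\alpha=1-w^*w$, $\beta=1-ww^*$ and
\[ G[w]=\begin{pmatrix}1+\operatorname{Re}w&\operatorname{Im}w\\ \operatorname{Im}w&1-\operatorname{Re}w\end{pmatrix},\qquad Q(w)=\alpha\beta^{-1}\alpha-w^*\alpha w. \]
Note that $Q(w)$ is self-adjoint.

\begin{lmma}\label{two}
\begin{enumerate}
\item[i.] We have $1-\|w\|\le G[w]\le1+\|w\|$. The operator $\Phi_{G[w]}$ is bijective if and only if $Q(w)$ is invertible. If $\Ker Q(w)\ne0$, then $\Phi_{G[w]}$ has an obstructing vector.
\item[ii.] If $n=2$ and $1\le G\le\kappa<2+\sqrt5$, then $\Phi_G$ is bijective.
\end{enumerate}
\end{lmma}

\pf For symmetric $G$ with self-adjoint entries, put $q=\frac12(g_{11}+g_{22})$ and $b=\frac12(g_{11}-g_{22})+\sqrt{-1}\,g_{12}$. The unitary $U$ with columns $(1,\pm\sqrt{-1})/\sqrt2$ satisfies
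\begin{equation}\label{null}
U^*GU=\begin{pmatrix}q&b^*\\ b&q\end{pmatrix},\qquad U^TGU=\begin{pmatrix}b&q\\ q&b^*\end{pmatrix}.
\end{equation}
For $G[w]$ we have $q=1$ and $b=w$, which gives the bounds in i.

By Lemma \ref{cov}, for the rest of i.\ we may use the matrix $\left(\begin{smallmatrix}w&1\\1&w^*\end{smallmatrix}\right)$. Write $(u_0,u_1,u_2)=(x_{111},x_{112},x_{122})$ and $(v_0,v_1,v_2)=(x_{211},x_{212},x_{222})$. Up to factors of $2$, the six components of $\Phi x$ are
\begin{gather*}
wu_0+u_1,\qquad wu_1+u_2,\qquad v_1+w^*v_2,\qquad v_0+w^*v_1,\\
u_0+w^*u_1+wv_0+v_1,\qquad u_1+w^*u_2+wv_1+v_2.
\end{gather*}
The first four eliminate $u_1,u_2,v_1,v_0$. The last two then become
\[ \alpha u_0-\beta w^*v_2,\qquad-\alpha wu_0+\beta v_2. \]
Since $w^*\beta^{-1}=\alpha^{-1}w^*$, eliminating $v_2$ leaves the operator $\alpha-\beta w^*\beta^{-1}\alpha w=\beta\alpha^{-1}Q(w)$ acting on $u_0$. This proves the criterion, and identifies $\Ker\Phi$ with $\Ker Q(w)$ through $x\mapsto u_0$. On the kernel,
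\[ \tau(x)_2=wv_0+2v_1+w^*v_2=-\beta w^*v_2=-\alpha u_0, \]
which is nonzero if $u_0\ne0$. This proves i.

For ii., let $M=U^*GU$, and let $M'$ be its conjugate by $\diag(1,-1)$. Then $M\le\kappa\le\kappa M'$, that is,
\[ (\kappa+1)\begin{pmatrix}0&b^*\\ b&0\end{pmatrix}\le(\kappa-1)\begin{pmatrix}q&0\\0&q\end{pmatrix}. \]
So $w=q^{-1/2}bq^{-1/2}$ satisfies $\|w\|\le(\kappa-1)/(\kappa+1)<r_0$, and $q^{-1/2}Gq^{-1/2}=G[w]$. As $\alpha\le1\le\beta^{-1}$, we obtain
\[ Q(w)\ge(1-\|w\|^2)^2-\|w\|^2>0. \]
Now apply i.\ and Lemma \ref{cov}. \epf

In rank three we use block matrices. For a symmetric $2\times2$ matrix $F$ with self-adjoint entries, let $J(F)$ be the restriction of $F_1F_2+F_2F_1$ to ${\rm Sym}^2(\IC^2)\otimes\K$. This operator is self-adjoint.

\begin{lmma}\label{three}
Let $F=\left(\begin{smallmatrix}a&\epsilon\\ \epsilon&b\end{smallmatrix}\right)$ be positive and invertible, where $\epsilon$ is a nonzero real number. If $\Ker J(F)\ne0$, then $\Phi_{F\oplus1}$ has an obstructing vector.
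\end{lmma}

\pf Take $0\ne S\in\Ker J(F)$. For $j,k\in\{1,2\}$ put
\[ x_{3jk}=S_{jk},\qquad x_{j3k}=x_{jk3}=-(F_1S)_{jk}, \]
and let the other components be zero. The matrix $F\oplus1$ preserves the number of indices equal to $3$. So the only components of $\Phi x$ to check are those with $i,l,k\le2$ in
\[ (\Phi x)_{3lk}=(F_1S)_{lk}+x_{l3k}=0,\qquad(\Phi x)_{il3}=-(J(F)S)_{il}=0. \]
Thus $x\in\Ker\Phi$. Its trace has third component $t=aS_{11}+2\epsilon S_{12}+bS_{22}$, and
\[ 0=\tfrac12(J(F)S)_{11}=a^2S_{11}+2\epsilon aS_{12}+\epsilon^2S_{22}=at-a(b-\epsilon^2a^{-1})S_{22}. \]
The Schur complement $b-\epsilon^2a^{-1}$ is invertible. So $t=0$ would give $S_{22}=0$, and by symmetry $S_{11}=0$. As $\epsilon\ne0$, it would then give $S_{12}=0$, a contradiction. \epf

The constant $3$ comes from the following configuration. Let $\xi_1,\xi_2,\xi_3$ be unit vectors in $\IR^2\subset\IC^2$ with sum zero. Let $s_i$ be the reflection which fixes $\xi_i$ and exchanges the other two vectors. Then
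\[ s_1+s_2+s_3=0,\qquad s_is_j+s_js_i=-1\ \ (i\ne j),\qquad s_1s_3s_2=s_2s_3s_1=s_3. \]
For $0<r<1$, put $\gamma_i=1+rs_i$. Expanding with $\gamma_3^{-1}=(1-rs_3)/(1-r^2)$ gives
\begin{equation}\label{jordan}
\gamma_1\gamma_3^{-1}\gamma_2+\gamma_2\gamma_3^{-1}\gamma_1=\frac{2+r^2}{1-r^2}\,(1-2rs_3).
\end{equation}
This has a negative eigenvalue when $r>\frac12$. (That Jordan products of positive matrices can be indefinite is classical; see \cite{St}.) At the critical value $r=\frac12$ we have, for distinct $i,l,k$,
\begin{equation}\label{crit}
(2+s_l)\xi_i+(2+s_i)\xi_l=2(\xi_i+\xi_l+\xi_k)=0.
\end{equation}

\subsection{Existence and uniqueness below the threshold}

\begin{thm}\label{local}
Let $g$ be a pseudo-Riemannian metric, and let $B\subseteq A$ be a $C^*$-subalgebra containing $\Z$ and the coefficients of $g$. Suppose that for each irreducible representation $\pi$ of $B$, the matrix $G_\pi$ of $g_\pi$ in some basis of $V_\pi$ has one of the following properties:
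\begin{enumerate}
\item[(a)] its entries commute;
\item[(b)] $\|aG_\pi b-1\|<\frac12$ for some invertible $a,b\in\mathcal B(\HH_\pi)$;
\item[(c)] $n(\pi)=2$ and $1\le a^*G_\pi a\le\kappa$ for some invertible $a\in\mathcal B(\HH_\pi)$ and some $\kappa<2+\sqrt5$.
\end{enumerate}
Then $g$ has a unique Levi-Civita connection.
\end{thm}

\pf Regard $\Phi=2P_{12}G_2P_{23}$ as a matrix with entries in $\A\cap B$. In a real orthonormal basis of $V_\pi$, the operator $\pi(\Phi):\Ran\pi(P_{23})\to\Ran\pi(P_{12})$ is the operator \eqref{Phi} of the matrix of $g_\pi$. It is bijective by Lemmas \ref{cov}, \ref{half} and \ref{two}. So the positive matrices
\[ \Delta=\Phi^*\Phi+1-P_{23},\qquad\Delta'=\Phi\Phi^*+1-P_{12} \]
are invertible in every irreducible representation of $B$. Hence they are invertible over $B$, and by inverse closedness over $\A$. Now $\Delta^{-1}\Phi^*$ is a left inverse and $\Phi^*\Delta'^{-1}$ is a right inverse of $\Phi_G$. Lemma \ref{eqn} finishes the proof. \epf

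Strongly $\sigma$-compatible metrics satisfy (a) for all $\pi$.

\medskip
\noindent{\bf Proof of Theorem \ref{main}.i:} Take $B=A$. If $\dim\HH_\pi=1$ or $n(\pi)\le1$, then (a) holds. This settles the case $\nu\le1$.

Now let $hg_0\le g\le\kappa hg_0$ with $\kappa<\kappa_*$, and let $\pi$ be any other irreducible representation. The form $(g_0)_\pi$ is scalar, real and positive definite. In a real basis which is orthonormal for it,
\[ 1\le G':=\pi(h)^{-1/2}G_\pi\pi(h)^{-1/2}\le\kappa. \]
If $n(\pi)=2$, then $\kappa<2+\sqrt5$ and (c) holds. If $n(\pi)\ge3$, then $\kappa<3$ and
\[ \Big\|\frac{2}{\kappa+1}G'-1\Big\|\le\frac{\kappa-1}{\kappa+1}<\frac12, \]
so (b) holds. \epf

\subsection{Metrics without a Levi-Civita connection}

A singular $\Phi_G$ does not by itself prevent \eqref{LC} from having a solution. We show that an obstructing vector does, after a small conformal change.

\begin{ppsn}\label{obstr}
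Let $g$ be a positive metric and $\pi$ a representation of $A$. Suppose that $x\in\Ran\pi(P_{23})$ satisfies $\pi(\Phi_G)x=0$, and that the vector $\tau$ with components $\tau_k=\sum_{i,l}\pi(g_{il})x_{kil}$ is nonzero. Then there are invertible elements $a\in\A$, arbitrarily close to $1$ in norm, such that $a^*ga$ has no Levi-Civita connection.
\end{ppsn}

\pf We omit $\pi$ from the notation and write $\xi^*$ for the functional $\langle\xi,\cdot\rangle$. The array $y=G_2x$ is antisymmetric in its first two indices. Since $x_{kil}=x_{kli}$ and the $g_{lj}$ are self-adjoint, we have $\sum_lx_{kil}^*g_{lj}=y_{kji}^*$.

Suppose that $a^*ga$ has a Levi-Civita connection for every $a$ in a norm neighbourhood of $1$. Multiply its equation \eqref{LC} on the left by $x_{kil}^*(a^*)^{-1}$ and sum over $i,l,k$. By Lemma \ref{eqn}.iii, the left side becomes
\[ 2\sum_{i,j,k}y_{kji}^*\,a\,\Gamma_{ijk}=\sum_{i,j,k}y_{kji}^*\,a\,c_{ijk}=Ca,\qquad C:=\sum_{i,j,k}y_{kji}^*c_{ijk}, \]
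and $C$ does not depend on $a$. The right side becomes
\[ \sum_{i,l,k}x_{kil}^*(a^*)^{-1}(\partial_ka^*)g_{il}\,a+\Big(\sum_{i,l,k}x_{kil}^*\partial_kg_{il}\Big)a+\sum_k\tau_k^*\partial_ka. \]
Taking $a=1$ shows that the middle term is $Ca$. So the other two terms add up to zero. Put $a=1+t\lambda b$ with $b\in\A$, $\lambda\in\IC$ and $t$ real. Dividing by $t$ and letting $t\to0$ gives
\[ \bar\lambda\sum_{i,l,k}x_{kil}^*(\partial_kb^*)g_{il}+\lambda\sum_k\tau_k^*\partial_kb=0. \]
Since $\lambda$ is arbitrary, $\sum_k\tau_k^*\partial_kb=0$ for all $b$. The vectors $(\partial_kb)_k$ generate $p\A^m$, so $\tau^*p=0$. But $p\tau=\tau$, and hence $\tau=0$. This is a contradiction. \epf

We use two standard facts about an irreducible representation $\pi$ of $A$.
\begin{enumerate}
\item[(K)] By Kaplansky's density theorem \cite[Theorem II.4.8]{Tak}, the image of the unit ball of $\A$ is strong-$*$ dense in the unit ball of $\mathcal B(\HH_\pi)$. The same holds for the self-adjoint parts. Products, adjoints and uniformly bounded inverses are strong-$*$ continuous on bounded sets.
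\item[(G)] If a self-adjoint matrix over $\pi(A)$ has $0$ in its spectrum, then it has a nonzero kernel in some representation $\pi'$ of $\pi(A)$. This follows from the GNS construction for a state which vanishes on its square.
\end{enumerate}

\noindent{\bf Proof of Theorem \ref{main}.ii:} Here $\nu\ge2$. Put $n=\min(\nu,3)$, and choose an irreducible $\pi$ with $\dim\HH_\pi\ge2$ and $n(\pi)\ge n$. Fix a copy of $\IC^2$ in $\HH_\pi$, and extend $2\times2$ matrices by zero to $\HH_\pi$. We will find a number $0<\rho<1$, a symmetric $G^\circ\in M_n(\A)$ and a representation $\pi'$ of $\pi(A)$ such that
\begin{equation}\label{goal}
\frac{1+\rho}{1-\rho}\le\kappa,\qquad1-\rho\le G^\circ\le1+\rho,\qquad\Phi_{\pi'\pi(G^\circ)}\text{ has an obstructing vector.}
\end{equation}

\emph{The case $n=2$.} As $\kappa>2+\sqrt5$, we can choose $\rho>r_0$ satisfying the first inequality. Let $E_{jk}$ denote the matrix units. The operator $Q(\rho E_{21})$ has the eigenvalue $(1-\rho^2)^2-\rho^2<0$ on the first basis vector. By (K), there is $w\in\A$ with $\|w\|\le\rho$ such that $Q(\pi(w))$ is not positive. The path $t\mapsto Q(t\pi(w))$ is norm continuous, self-adjoint and starts at $1$. So the bottom of its spectrum is $0$ for some $t\in(0,1)$. By (G) and Lemma \ref{two}, the matrix $G^\circ=G[tw]$ satisfies \eqref{goal}.

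\emph{The case $n=3$.} As $\kappa>3$, we can choose $\rho>r>\frac12$ with $\rho$ satisfying the first inequality. By \eqref{jordan} and (K), there are self-adjoint $g_1,g_2,g_3\in\A$ with $\|g_i-1\|\le r$ such that $\pi(g_1g_3^{-1}g_2+g_2g_3^{-1}g_1)$ is not positive. Put
\[ a=\pi(g_3^{-1/2}g_1g_3^{-1/2}),\qquad b=\pi(g_3^{-1/2}g_2g_3^{-1/2}). \]
Then $ab+ba$ is not positive. On symmetric tensors with $S_{11}=S_{22}=0$, the operator $J(\diag(a,b))$ acts as $ab+ba$. So we can choose $0<\epsilon<(\rho-r)/2$ such that $J(F)$ is not positive for $F=\left(\begin{smallmatrix}a&\epsilon\\ \epsilon&b\end{smallmatrix}\right)$. Let $F^t=(1-t)1+tF$. Since $J(F^0)=2$, the self-adjoint operator $J(F^t)$ has $0$ in its spectrum for some $t\in(0,1)$. Put
\[ G^\circ=(1-t)\diag(g_3,g_3,g_3)+t\diag(g_1,g_2,g_3)+t\epsilon g_3(E_{12}+E_{21}). \]
Then $\|G^\circ-1\|\le r+2\epsilon<\rho$ and
\[ \pi(g_3)^{-1/2}\pi(G^\circ)\pi(g_3)^{-1/2}=F^t\oplus1. \]
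In particular, $F^t$ is positive and invertible, and its off-diagonal entry is $t\epsilon\ne0$. Now (G) and Lemmas \ref{three} and \ref{cov} give \eqref{goal}.

\emph{Conclusion.} Let $\chi$ be the central character of $\pi$. It is also that of $\pi'\pi$. Choose a real $m\times n$ matrix $U$ whose columns are orthonormal and lie in the range of $\chi(p)$. Put
\[ G=p+pU(G^\circ-1)U^Tp. \]
This matrix is symmetric and $(1-\rho)p\le G\le(1+\rho)p$. By inverse closedness it defines a metric $g$, which is $\kappa$-pinched. Extend the columns of $U$ to a real orthonormal basis of $\chi(p)\IC^m$. In this basis, the matrix of $g_{\pi'\pi}$ is $\pi'\pi(G^\circ)\oplus1$. The obstructing vector in \eqref{goal}, extended by zero, satisfies the hypotheses of Proposition \ref{obstr}. Therefore some metric $a^*ga$ has no Levi-Civita connection, and this metric is $\kappa$-pinched. \epf

\begin{rmrk}
It follows that the radius $\frac12$ in Theorem \ref{local}(b) cannot be increased on any triple with $\nu\ge3$. We do not claim that it is optimal for non-positive metrics when $\nu=2$.
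\end{rmrk}

\subsection{The threshold itself}

At $\kappa=\kappa_*$ there is no room for approximation, so we transplant the critical $2\times2$ examples into $\A$. The next lemma is a variant of Kaplansky's observation that a noncommutative $C^*$-algebra has a nonzero element of square zero.

\begin{lmma}\label{cone}
Let $\A$ be smooth, let $\pi$ be an irreducible representation of $A$ with $\dim\HH_\pi\ge2$, and let $z=z^*\in\Z$ satisfy $\pi(z)=1$. Then there are a completely positive contraction $\theta:M_2(\IC)\to z\A$ and an injective linear map $\iota:\IC^2\to z\A$ such that $\theta(M)\iota(\xi)=\iota(M\xi)$ for all $M,\xi$.
\end{lmma}

\pf Choose $a=a^*\in\A$ with $\pi(a)$ not scalar. Choose smooth real functions $f_1,f_2$ with disjoint supports and $\pi(f_i(a))\ne0$. By irreducibility and density, $u=zf_1(a)bf_2(a)$ is nonzero for some $b\in\A$. We have $u^2=0$, and we may assume $\|u\|=1$.

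Let $\varphi$ be smooth and real, with $t\varphi(t)^2\le1$ on $[0,1]$ and equality on $[\frac12,1]$. Let $\psi$ be smooth, supported in $(\frac12,\infty)$, with $\psi(1)=1$. Put $v=u\varphi(u^*u)$ and $y=u^*u\,\psi(u^*u)$. These elements lie in $z\A$. Since $\varphi(u^*u)u=\varphi(0)u$, we have
\[ v^2=0,\qquad\|v\|\le1,\qquad v^*vy=y\ne0. \]
For $v_1=v^*v$ and $v_2=v^*$, it follows that $v_iv_j^*y=\delta_{ij}y$. Moreover $v_1^*v_1+v_2^*v_2\le1$, being a sum of two orthogonal positive contractions. The maps
\[ \theta(M)=\sum_{i,j}M_{ij}v_i^*v_j,\qquad\iota(\xi)=\sum_j\xi_jv_j^*y \]
have the required properties. \epf

\noindent{\bf Proof of Theorem \ref{main}.iii:} Choose $n$, $\pi$ and $\chi$ as in the proof of part ii. There is a symmetric $n\times n$ matrix $G^\circ$ over $M_2(\IC)$ with $1\le G^\circ\le\kappa_*$ and a vector $0\ne x\in\Ker\Phi_{G^\circ}$. For $n=2$, take $G^\circ=(1-r_0)^{-1}G[r_0E_{21}]$ and use Lemma \ref{two}, since $Q(r_0E_{21})$ has the eigenvalue $(1-r_0^2)^2-r_0^2=0$. For $n=3$, take $G^\circ=\diag(2+s_1,2+s_2,2+s_3)$. By \eqref{crit}, we can then take $x_{ijk}=\xi_i$ for distinct $i,j,k$, and $x_{ijk}=0$ otherwise.

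Next we construct $w_1,\dots,w_n\in p\Z^m$ with self-adjoint entries, and $z=z^*\in\Z$ with $\chi(z)=1$, such that
\begin{equation}\label{gs}
z(w_i^Tw_j-\delta_{ij})=0\quad\text{for all }i,j.
\end{equation}
Start with $z=1$, and suppose that $w_1,\dots,w_{s-1}$ have been found, where $s\le n$. Choose a real unit vector $u$ in the range of $\chi(p)$ orthogonal to all the $\chi(w_i)$. Put
\[ w=pu-\sum_{i<s}w_i(w_i^Tpu),\qquad N=w^Tw. \]
Then $\chi(N)=1$ and $zw_i^Tw=0$ for $i<s$. Take smooth real functions $\varphi,\psi$ with $\psi(1)=1$ and $\psi(t)(t\varphi(t)^2-1)=0$ for all $t$. Set $w_s=w\varphi(N)$ and replace $z$ by $z\psi(N)$. This completes the inductive step.

Let $W$ be the matrix with columns $w_i$, so that $W^T=W^*$ and $pW=W$. Apply Lemma \ref{cone} to $z$. With $\theta$ acting entrywise, put
\[ C=\theta(G^\circ-1),\qquad G=p+WCW^T. \]
Complete positivity gives $0\le C\le\kappa_*-1$. By \eqref{gs}, $W^TW$ acts as the identity on $(z\A)^n$. Hence $(WCW^T)^k=WC^kW^T$ for $k\ge1$, and the spectral radius formula gives $\|WCW^T\|\le\|C\|$. So $p\le G\le\kappa_*p$, and the symmetric matrix $G$ defines a $\kappa_*$-pinched metric.

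For $\xi\in\IC^n\otimes\IC^2$ we have $GW\iota(\xi)=W\iota(G^\circ\xi)$. Thus the map $\Lambda=(W\otimes W\otimes W)\iota$ satisfies $\Phi_G\Lambda=\Lambda\Phi_{G^\circ}$. It is injective by \eqref{gs}, so $\Lambda x$ is a nonzero element of $\Ker\Phi_G$. Lemma \ref{eqn}.ii finishes the proof. \epf

\section{Levi-Civita connections for tori, fuzzy $3$-spheres and quantum Heisenberg manifolds}\label{sec:ex}

The fuzzy $3$-sphere, the quantum Heisenberg manifolds and the Connes--Landi deformations for free toral actions are shown to be tame in \cite[Sections 5--7]{BGM}. The last class includes the noncommutative tori. It is standard that the smooth elements for a Lie group action on a $C^*$-algebra are closed under smooth functional calculus. This applies to the tori and the Heisenberg manifolds, while the algebra of the fuzzy sphere is a matrix algebra. In these cases $\E$ has a self-adjoint central basis, and Theorem \ref{main} gives the following.

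\begin{crlre}
Suppose that the algebra is not commutative. For the noncommutative $2$-torus, all $\kappa$-pinched metrics have a unique Levi-Civita connection if and only if $\kappa<2+\sqrt5$. For the noncommutative $n$-tori with $n\ge3$, the fuzzy $3$-sphere and the quantum Heisenberg manifolds, this holds if and only if $\kappa<3$. On each of these spaces, some positive metric has no Levi-Civita connection.
\end{crlre}

We end by showing that both alternatives in Theorem \ref{main}.iii occur.

\begin{ppsn}\label{bianchi}
Let $\A$ be smooth and noncommutative. Suppose that $\E$ has a self-adjoint central basis $e_1,e_2,e_3$ with $de_i=-\lambda_ie_j\wedge e_k$ for cyclic $(i,j,k)$, where $\lambda_i\in\IC$. Let $\theta$ be given by Lemma \ref{cone} with $z=1$. Consider the $3$-pinched metric $g$ with matrix $\diag(g_1,g_2,g_3)$, where $g_i=2+\theta(s_i)$.
\begin{enumerate}
\item[i.] If all $\lambda_i$ vanish, then $g$ has infinitely many Levi-Civita connections.
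\item[ii.] If the $\lambda_i$ are not all equal, then $g$ has none.
\end{enumerate}
\end{ppsn}

\pf Put $\eta_i=\iota(\xi_i)$. Equation \eqref{LC} reads
\begin{equation}\label{diag}
g_l\Gamma_{ilk}+g_i\Gamma_{lik}=\delta_{il}\,\partial_kg_i.
\end{equation}
The connection is torsion-less when $\Gamma_{iik}=\Gamma_{iki}$ for all $i,k$, and $\Gamma_{ijk}-\Gamma_{ikj}=\lambda_i$ for cyclic $(i,j,k)$.

In case i., \eqref{crit} shows that for every $t\in\IC$ a solution is given by
\[ \Gamma_{iik}=\Gamma_{iki}=\tfrac12g_i^{-1}\partial_kg_i,\qquad\Gamma_{ill}=-g_l^{-1}g_i\Gamma_{lil}\ \ (i\ne l),\qquad\Gamma_{ijk}=t\eta_i\ \ (i,j,k\text{ distinct}). \]

In case ii., suppose that a solution exists. For distinct $i,l,k$ we have $g_l\eta_k=2\eta_k+\eta_i=\eta_k-\eta_l$. Multiply \eqref{diag} on the left by $\eta_k^*$ and sum over the cyclic triples $(i,l,k)$. This gives
\[ 0=\sum_{\rm cyclic}(\eta_k-\eta_l)^*(\Gamma_{ilk}-\Gamma_{ikl})=\sum_{\rm cyclic}\lambda_i(\eta_k-\eta_l)^*. \]
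Since $\iota$ is injective, $\sum_{\rm cyclic}\bar\lambda_i(\xi_k-\xi_l)=0$. This forces $\lambda_1=\lambda_2=\lambda_3$, a contradiction. \epf

The noncommutative $3$-torus falls under case i. For the quantum Heisenberg manifolds, the relations $[\partial_1,\partial_2]=\partial_3$ and $[\partial_1,\partial_3]=[\partial_2,\partial_3]=0$ of \cite[Section 6]{BGM}, together with $d^2=0$, give $(\lambda_1,\lambda_2,\lambda_3)=(0,0,1)$. So case ii.\ applies. For the standard basis on the fuzzy $3$-sphere, the $\lambda_i$ have a common nonzero value $\lambda$ \cite[Section 5]{BGM}. Replacing $e_1$ by $2e_1$ changes them to $(2\lambda,\lambda/2,\lambda/2)$, and case ii.\ applies again. On these last two spaces, therefore, existence already fails for a $3$-pinched diagonal metric.

\end{document}
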